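\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G}

\begin{document}
\title[Strong factorization for nodes]{Strong factorization for small resolutions of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Oda's strong factorization conjecture for any two of the $d!$ small toric resolutions of $uv=z_1\cdots z_d$, for every $d$, and for a class of small resolutions of $uv=z_1^{m_1}\cdots z_d^{m_d}$. The proof lowers the dimension by projecting from a ray, instead of along the fibers of the family.

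We deduce strong factorizations between the classical principalizations of an ideal $(y_1,\dots,y_c,z_1^{m_1}\cdots z_d^{m_d})$ attached to different orderings of the boundary. The general conjecture is not proved.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

\subsection{The problem and the principle}

\subsubsection{The choices left by logarithmic resolution}
The algorithms of Abramovich, Temkin and W{\l}odarczyk \cite{ATW,ATW-relative} owe their functoriality to stopping at a toroidal output. They principalize an ideal $(y_1,\dots,y_c,z^m)$ by one blowing up, and they leave a node $uv=z^m$ alone. To reach a smooth variety one must go on, and the usual ways of doing so depend on an ordering of the variables $z_i$.

One would like to undo this dependence by further smooth blowings up. A \emph{strong factorization} of a birational map $X\dashrightarrow X'$ of smooth varieties is a model obtained from each of $X$ and $X'$ by a sequence of blowings up with smooth centers. Hironaka asked whether a proper birational map always has one. Oda \cite{Oda} conjectured this for toric maps, with invariant centers.

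\subsubsection{Letting one side wait}
The maps considered here are compositions of Atiyah flops. Each flop has a strong factorization, but strong factorizations cannot simply be composed, so we do not proceed flop by flop.

Suppose instead that one of the two fans is a cone with apex a ray $q$. We refine the other fan until it is fibered in the direction of $q$. We then solve the problem in the quotient by $q$, where the dimension is smaller, and lift the solution to both sides. The first fan is still a cone at this point, and it can copy whatever the second has become.

\subsection{Statements of main results}

\subsubsection{Words and small resolutions}
Let $A$ be a finite alphabet and $w=i_1\cdots i_n$ a word in which the letter $i$ occurs $m_i$ times. On $\RR^A\times\RR$, with coordinates $(x,t)$ and the standard lattice, put
\[
\ell_r=x_{i_1}+\dots+x_{i_r},\qquad \ell=\ell_n,\qquad C=\{x\ge0,\ 0\le t\le\ell(x)\}.
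\]
The toric variety of $C$ is $Y_m=\{uv=\prod z_i^{m_i}\}$. The cones
\[
\{x\ge0,\ \ell_{r-1}\le t\le\ell_r\},\qquad 1\le r\le n,
\]
and their faces form a smooth fan $\Sigma_w$, the \emph{staircase} of $w$. Its rays are generated by the vectors $(e_i,h)$ with $0\le h\le m_i$. It defines a resolution $Y_w\to Y_m$ which is a family of nodal curves over $\AA^A$. We call these resolutions \emph{small}, since their fibers have dimension at most one. When all $m_i=1$ they are small in the usual sense.

Write $\Sigma\leadsto\Delta$ if $\Delta$ is obtained from the smooth fan $\Sigma$ by \emph{ordinary} star subdivisions, each inserting the sum of the primitive generators of a cone, called its \emph{center}. A \emph{strong factorization} of two rearrangements $w,w'$ of a word is a diagram
\[
\Sigma_w\leadsto\Delta,\qquad \Sigma_{w'}\leadsto\Delta .
\]
We call it \emph{interior} if all centers are two-dimensional and all inserted rays satisfy $0<t<\ell$. Geometrically, the centers then have codimension two and lie over $\{u=v=0\}$.

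\begin{theorem}[Reduced nodes]\label{Th:reduced}
Any two orderings of a finite set have an interior strong factorization. Thus Oda's conjecture holds for any two small toric resolutions of $uv=z_1\cdots z_d$.
\end{theorem}

This is a special case of the next result. A word is \emph{nested with core $V_0$} if it is obtained from $V_0$ by repeatedly replacing a word $V$ by $jV$, $Vj$ or $jVj$, where $j$ is a letter not occurring in $V$.

\begin{theorem}[Nested words]\label{Th:nested}
Let $w'$ be a nested word whose core involves at most two distinct letters, and let $w$ be any rearrangement of $w'$. Then $w$ and $w'$ have a strong factorization. If the core involves only one letter, the factorization can be chosen interior.
\end{theorem}

See Section~\ref{Sec:proof} for the proof.

\subsubsection{Arbitrary multiplicities}
A word is \emph{arranged in rounds} if it has the form $w_1w_2\cdots$, where $w_h$ is an ordering of $\{i: m_i\ge h\}$. Such words arise when one repeatedly blows up along the oldest available boundary component, regarding each exceptional divisor as the youngest.

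\begin{corollary}\label{Cor:rounds}
Any two words arranged in rounds, with the same multiplicities $m_i$, have an interior strong factorization.
\end{corollary}

\subsubsection{Principalization}
Let $X$ be a smooth variety over a field, and let $E=\sum_{i\in A}E_i$ be a simple normal crossings divisor with each $E_i$ smooth. Let $Z\subset X$ be a smooth closed subvariety of codimension $c\ge1$, transversal to all strata of $E$.

A word $w=i_1\cdots i_n$ defines a sequence of smooth blowings up $X_w\to\dots\to X$. At each stage the strict transform of $Z$ is isomorphic to $Z$, and the $r$-th center is the divisor $Z\cap E_{i_r}$ on it. The sequence principalizes $\mathcal I_Z+\prod\mathcal I_{E_i}^{m_i}$.

\begin{theorem}[Change of ordering]\label{Th:principalization}
If $w,w'$ are as in Theorem~\ref{Th:nested} or Corollary~\ref{Cor:rounds}, then $X_w\dashrightarrow X_{w'}$ has a strong factorization. It commutes with smooth morphisms to $X$, once empty blowings up are discarded.
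\end{theorem}

This is proved in Section~\ref{Sec:varieties}, along with the corresponding statement for degenerations. No assumption on the characteristic is needed.

\subsection{Technical prerequisites}
We use the dictionary between fans and toric varieties \cite{CLS}. The only other input is the following theorem of Tschinkel and Zhang \cite[Theorem 2]{TZ}: \emph{if $\Sigma,\Sigma'$ are smooth fans with the same support in a lattice of rank three, there is a fan $\Delta$ with $\Sigma\leadsto\Delta$ and $\Sigma'\leadsto\Delta$.} It is needed only for cores with two letters. Theorem~\ref{Th:reduced} and Corollary~\ref{Cor:rounds} do not depend on it.

\subsection{Factorization of birational maps}

\subsubsection{Earlier results}
Weak factorization, where blowings up and down may alternate, is due to Morelli and W{\l}odarczyk for toric varieties \cite{Morelli,Wlodarczyk}; for characteristic zero see \cite{AKMW}. Karu \cite{Karu} proved toric strong factorization locally along a valuation. Da Silva and Karu \cite{DK} proposed a global algorithm and proved termination in special cases. Adiprasito and Pak \cite{AP} proved the weighted form of Oda's conjecture in all dimensions; there the intermediate varieties may be singular. Tschinkel and Zhang \cite{TZ} settled the smooth form in dimension three. To our knowledge, Theorem~\ref{Th:reduced} for general $d$ does not follow from these results.

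\subsubsection{Sources of the method}
Sequences of subdivisions directed towards one ray are studied in \cite{DK}. The idea of projecting from a ray, making one subdivision fibered, and reproducing it from a cone comes from \cite{AP}. Projection along a fixed vector is also central in \cite{Morelli,TZ}. Staircases are the familiar local models of regular nodal curves, as in \cite[Section 3]{deJong}.

Our addition is Proposition~\ref{Prop:apex}. It turns a staircase into a fan fibered in a new direction by \emph{ordinary} subdivisions, and the new base is again a staircase, so the induction can continue.

\subsubsection{What is not proved}
These results fall well short of Oda's conjecture. We do not even treat two arbitrary rearrangements of a word with large multiplicities. Example~\ref{Ex:limit} shows where the method stops.

\tableofcontents

\section{Principles of the factorization}

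We state the three ingredients, deduce the main theorems, and give examples.

\subsection{Towers}
Let $N$ be a lattice and $q\in N$ a primitive vector. Choose a splitting $N=\bar N\oplus\ZZ q$, and let $y$ be the last coordinate. Let $\Delta$ be a smooth fan in $\bar N$. We identify rays with their primitive generators.

For a ray $a$ of $\Delta$, let $\delta_a$ be the function on $|\Delta|$ that is linear on each cone, equals $1$ at $a$, and vanishes at the other rays.

\begin{definition}
Let $\phi$ be a function on $|\Delta|$ which is integral and linear on each cone. Let $W=a_1\cdots a_k$ be a word in the rays of $\Delta$, and put $\phi_r=\phi+\delta_{a_1}+\dots+\delta_{a_r}$. The \emph{tower} $T(\Delta,\phi,W)$ with \emph{apex} $q$ is the fan formed by the \emph{slabs}
\[
\{(\bar n,y):\bar n\in\tau,\ \phi_{r-1}(\bar n)\le y\le\phi_r(\bar n)\},\qquad \tau\in\Delta,\ 1\le r\le k,
\]
the \emph{top cones} $\{\bar n\in\tau,\ y\ge\phi_k(\bar n)\}$, and their faces.
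\end{definition}

A change of splitting only adds a linear function to $\phi$. The tower with empty word is a cone with apex $q$.

\begin{lemma}[Copying]\label{Lem:copy}
We have $T(\Delta,\phi,\emptyset)\leadsto T(\Delta,\phi,W)$, with two-dimensional centers containing $q$.
\end{lemma}

\begin{lemma}[Lifting]\label{Lem:lift}
If $\Delta\leadsto\Delta'$, then $T(\Delta,\phi,W)\leadsto T(\Delta',\phi,W')$ for some word $W'$, which is empty if $W$ is. Each center projects isomorphically onto a center of the given sequence.
\end{lemma}

Both lemmas are proved in Section~\ref{Sec:towers}.

\subsection{Removing a letter}\label{Sec:removing}
Let $j\in A$ occur once or twice in $w$. Write $\bar w$ for $w$ with $j$ deleted, $\bar x$ for the coordinates $x_i$ with $i\ne j$, and $\bar\ell=\ell-m_jx_j$. Put
\[
q=(e_j,1),\qquad s=t-x_j .
\]
Then $(\bar x,s,t)$ are lattice coordinates in which $q=(0,0,1)$. Projection along $q$ forgets $t$.

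The inequalities $t\ge0$, $x_j\ge0$, $t\le\ell$ become
\[
t\ge0,\qquad t\ge s,\qquad (m_j-1)t\ge m_js-\bar\ell .
\]
Hence $C=\{(\bar x,s)\in S,\ t\ge\phi\}$, where
\[
\phi=\max(0,\ s,\ 2s-\bar\ell),\qquad
S=\begin{cases}\{\bar x\ge0,\ s\le\bar\ell\}&\text{if }m_j=1,\\ \{\bar x\ge0\}&\text{if }m_j=2.\end{cases}
\]

For a rearrangement $V$ of $\bar w$, let $\Delta_V$ be the following smooth fan with support $S$. Take the staircase $\Sigma_V$ in the coordinates $(\bar x,s)$, add the cone $\{\bar x\ge0,\ s\le0\}$, and if $m_j=2$ add also $\{\bar x\ge0,\ s\ge\bar\ell\}$. The function $\phi$ is linear on each cone of $\Delta_V$. Comparing maximal cones gives
\begin{equation}\label{Eq:cone}
T(\Delta_V,\phi,\emptyset)=\begin{cases}\Sigma_{jV}&\text{if }m_j=1,\\ \Sigma_{jVj}&\text{if }m_j=2.\end{cases}
\end{equation}

\begin{proposition}[Change of apex]\label{Prop:apex}
If $j$ occurs once or twice in $w$, in any positions, then
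\[
\Sigma_w\leadsto T(\Delta_{\bar w},\phi,W)
\]
for some word $W$. All centers are two-dimensional, and all inserted rays satisfy $0<t<\ell$.
\end{proposition}

See Section~\ref{Sec:apex} for the proof.

\subsection{The induction}\label{Sec:proof}

\begin{proposition}\label{Prop:step}
Let $w'=jV$, $Vj$ or $jVj$, where $j$ does not occur in $V$, and let $w$ be a rearrangement of $w'$. If $\bar w$ and $V$ have a strong factorization, then so do $w$ and $w'$. The same holds for interior strong factorizations.
\end{proposition}

\begin{proof}
The lattice automorphism $(x,t)\mapsto(x,\ell-t)$ reverses all words. So we may assume that $w'=jV$ or $jVj$.

Apply the given subdivisions of $\Sigma_{\bar w}$ and $\Sigma_V$ to $\Delta_{\bar w}$ and $\Delta_V$. Each added cone is the join of the face $s=0$ or $s=\bar\ell$ of the staircase with one extra ray. It is therefore replaced by the join of that ray with the subdivided face, which is the same on both sides. We obtain a fan $\Delta$ with $\Delta_{\bar w}\leadsto\Delta$ and $\Delta_V\leadsto\Delta$.

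By Proposition~\ref{Prop:apex} and Lemma~\ref{Lem:lift}, there are words $W,W'$ with
\[
\Sigma_w\ \leadsto\ T(\Delta_{\bar w},\phi,W)\ \leadsto\ T(\Delta,\phi,W').
\]
By \eqref{Eq:cone}, Lemma~\ref{Lem:lift} and Lemma~\ref{Lem:copy},
\[
\Sigma_{w'}=T(\Delta_V,\phi,\emptyset)\ \leadsto\ T(\Delta,\phi,\emptyset)\ \leadsto\ T(\Delta,\phi,W').
\]
This is a strong factorization.

Suppose the given factorization is interior. Then all centers above are two-dimensional. Since $\Sigma_w$ and $\Sigma_{w'}$ have the same rays, it suffices to examine the rays inserted in the first chain. Those of its first arrow satisfy $0<t<\ell$ by Proposition~\ref{Prop:apex}. Those of its second arrow lie over rays with $0<s<\bar\ell$, so they satisfy
\[
t=s+x_j>0,\qquad \ell-t=(\bar\ell-s)+(m_j-1)x_j>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Th:nested} and~\ref{Th:reduced}]
A letter of $A$ that does not occur in $w$ multiplies both fans by a ray, and can be ignored. Repeated use of Proposition~\ref{Prop:step} reduces Theorem~\ref{Th:nested} to the case where $w'$ is its own core. If the core involves one letter, then $w=w'$ and the trivial factorization is interior. If it involves two, the lattice has rank three and \cite[Theorem 2]{TZ} applies.

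An ordering of a finite set is nested, with its last letter as core. This gives Theorem~\ref{Th:reduced}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:rounds}]
Write $w=w_1w_2\cdots$ and $w'=w'_1w'_2\cdots$, and put $\lambda_h=\sum_i\min(m_i,h)\,x_i$. The shear $t\mapsto t-\lambda_{h-1}$ identifies the parts of $\Sigma_w$ and $\Sigma_{w'}$ in the region $\lambda_{h-1}\le t\le\lambda_h$ with $\Sigma_{w_h}$ and $\Sigma_{w'_h}$. These have an interior strong factorization by Theorem~\ref{Th:reduced}.

Each of its centers contains a point with $\lambda_{h-1}<t<\lambda_h$, so it is not a face of any cone in another region. The factorizations for different $h$ can thus be performed one after another without affecting each other.
\end{proof}

\subsection{Examples}

\begin{example}
Take $w=123$ and $w'=321$, which differ by three flops. Write $a_h=(e_1,h)$, $b_h=(e_2,h)$, $c_h=(e_3,h)$. The apex is $q=c_1$. The proof inserts the following rays, in the order shown:
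\[
\begin{array}{ll}
\text{in }\Sigma_{123}:& b_1+c_0,\quad a_1+c_0,\quad a_1+b_0,\quad a_1+(b_1+c_0);\\[2pt]
\text{in }\Sigma_{321}:& a_0+b_1,\quad a_0+c_1,\quad b_0+c_1,\quad (a_0+b_1)+c_1.
\end{array}
\]
In the first line, two steps change the apex, and two lift the blowing up that resolves the flop between $12$ and $21$. In the second line, one step lifts and three steps copy.
\end{example}

\begin{example}[The limit of the method]\label{Ex:limit}
The fan $\Sigma_{jji}$ is a cone with apex $q=(e_j,2)$. The fan $\Sigma_{ijj}$ has a wall in the hyperplane $t-x_i=0$, and this primitive linear form takes the value $2$ at $q$. In a tower with apex $q$, the primitive equation of every wall takes the value $0$ or $\pm1$ at $q$. So no refinement of $\Sigma_{ijj}$ is a tower with this apex. This pair is covered by \cite{TZ}, but such walls prevent the induction from handling general words.
\end{example}

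\section{Towers}\label{Sec:towers}

For a ray $a$ of $\Delta$, write $a^{(r)}=(a,\phi_r(a))$. The $r$-th slab over $\tau$ is generated by the vectors $a^{(r-1)}$ for the rays $a$ of $\tau$, together with $a_r^{(r-1)}+q$ if $a_r\in\tau$. The top cone over $\tau$ is generated by $q$ and the vectors $a^{(k)}$. In particular, towers are smooth.

\subsection{Copying}

\begin{proof}[Proof of Lemma~\ref{Lem:copy}]
In $T(\Delta,\phi,a_1\cdots a_{r-1})$, subdivide the cone $\langle q,a_r^{(r-1)}\rangle$. This affects only the top cones over those $\tau$ that contain $a_r$. Each is cut into the $r$-th slab over $\tau$ and the new top cone. The result is $T(\Delta,\phi,a_1\cdots a_r)$.
\end{proof}

\subsection{Lifting}

\begin{proof}[Proof of Lemma~\ref{Lem:lift}]
We may assume that $\Delta'$ is obtained by one subdivision, with center $F$ and new ray $c$. A cone $\tau\supset F$ is replaced by the cones $\tau_b$, where $b$ runs over the rays of $F$ and $\tau_b$ is obtained by substituting $c$ for $b$. If $\delta'$ denotes the functions attached to $\Delta'$, then
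\[
\delta_a=\delta'_a+\delta'_c\quad(a\in F),\qquad \delta_a=\delta'_a\quad(a\notin F).
\]
Let $W'$ be obtained from $W$ by replacing each letter $a\in F$ by $ac$.

Consider the graphs of $\phi_0,\dots,\phi_k$ over $F$, with repetitions removed. They are cones of the tower, and none contains another, so each survives the subdivision of the others. Subdivide them from the lowest to the highest. We check, cone by cone, that the result is $T(\Delta',\phi,W')$.

Over a cone $\tau\not\supset F$ nothing changes, and $\delta'_c$ vanishes there. Let $\tau\supset F$. The top cone over $\tau$ contains exactly one of the graphs, and so does any slab whose letter is not in $F$. Such a cone is cut into its parts over the cones $\tau_b$, as required.

A slab with letter $a\in F$ has two rays $a^-$ and $a^+=a^-+q$ over $a$, and one ray over every other ray of $\tau$. It contains two of the graphs, whose generators sum to vectors $c^-$ and $c^+=c^-+q$ over $c$. Subdividing the lower graph and then the upper one gives the following cones:
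\begin{itemize}
\item over $\tau_b$ with $b\ne a$, the cones $\langle a^-,a^+,c^-,\dots\rangle$ and $\langle a^+,c^-,c^+,\dots\rangle$;
\item over $\tau_a$, the cone $\langle c^-,c^+,\dots\rangle$.
\end{itemize}
Here the dots stand for the lifts of the remaining rays of $\tau_b$ or $\tau_a$. These are exactly the slabs for the consecutive letters $a,c$ of $W'$.
\end{proof}

\section{Change of apex}\label{Sec:apex}

\subsection{A fan that is a tower in two ways}
Let $U=i_1\cdots i_n$ be a word not involving $j$, with partial sums $\sigma_0=0,\sigma_1,\dots,\sigma_n$. Put $\sigma_{-1}=-\infty$ and $\sigma_{n+1}=+\infty$. We use the notation of Section~\ref{Sec:removing} for the word $Uj$. Thus
\[
C=\{\bar x\ge0,\ s\le\sigma_n,\ t\ge\max(0,s)\},
\]
and the maximal cones of $\Delta_U$ are $\tau_p=\{\sigma_{p-1}\le s\le\sigma_p\}$ for $0\le p\le n$.

We subdivide $C$ by recording the positions of both $s$ and $t$ among the partial sums. For $0\le p\le n$ and $\max(p,1)\le r\le n+1$, put
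\[
R_{p,r}=\{\bar x\ge0,\ \ s\le t,\ \ \sigma_{p-1}\le s\le\sigma_p,\ \ \sigma_{r-1}\le t\le\sigma_r\}.
\]
If $1\le p<r\le n$ and $i_p=i_r$, cut $R_{p,r}$ in two by the hyperplane
\begin{equation}\label{Eq:diagonal}
t-\sigma_{r-1}=s-\sigma_{p-1},\qquad\text{equivalently}\qquad \sigma_r-t=\sigma_p-s.
\end{equation}
Let $G(U)$ be the collection of the resulting cones and their faces.

\begin{lemma}\label{Lem:grid}
\begin{enumerate}
\item $G(U)=T(\Delta_U,\phi,W)$ for a word $W$ all of whose letters are rays with $s<\sigma_n$.
\item $\Sigma_{Uj}\leadsto G(U)$, with two-dimensional centers containing $(e_j,0)$. All inserted rays satisfy $0<t<\sigma_n+x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $\psi_r=\max(\sigma_r,s)$, for $0\le r\le n$, are linear on the cones of $\Delta_U$, and $\psi_0=\phi$. On $\tau_p$ we have $\psi_r=s$ for $r<p$ and $\psi_r=\sigma_r$ for $r\ge p$. So their graphs cut the part of $C$ over $\tau_p$ into the cones $R_{p,r}$.

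Fix $r\ge1$, and put $i=i_r$ and $g=\sigma_{r-1}(e_i)$. The difference $\psi_r-\psi_{r-1}$ equals $1$ at the rays $(e_i,h)$ with $0\le h\le g$, and vanishes at all other rays of $\Delta_U$. Define
\[
W_r=(e_i,g)\,(e_i,g-1)\cdots(e_i,0),\qquad W=W_1\cdots W_n .
\]
The letters of $W_r$ lead from $\psi_{r-1}$ to $\psi_r$. It remains to see how they subdivide the region between these two graphs over $\tau_p$.

If $p>r$, then $\tau_p$ contains no letter of $W_r$, and the two graphs coincide. If $p=r$, or $p=0$, or $1\le p<r$ and $i_p\ne i$, then $\tau_p$ contains exactly one letter of $W_r$, and $R_{p,r}$ is a single slab.

If $1\le p<r$ and $i_p=i$, then $\tau_p$ contains two letters of $W_r$, namely $(e_i,h+1)$ and $(e_i,h)$ in this order, where $h=\sigma_{p-1}(e_i)$. On $\tau_p$ we have $\delta_{(e_i,h+1)}=s-\sigma_{p-1}$. So the two slabs meet along $t=\sigma_{r-1}+s-\sigma_{p-1}$, which is \eqref{Eq:diagonal}.

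Finally, a letter $(e_i,h)$ of $W_r$ has $s=h\le g<\sigma_n(e_i)$.

(2) Let $U^*$ be the reversed word, with partial sums $\sigma_n-\sigma_{n-r}$. The reflection $t\mapsto\sigma_n+x_j-t$ reads
\[
(\bar x,s,t)\longmapsto(\bar x,\ \sigma_n-t,\ \sigma_n-s).
\]
It exchanges $q$ with $(e_j,0)$, and $\Sigma_{jU^*}$ with $\Sigma_{Uj}$. It takes the cone $R_{p,r}$ of $U$ to the cone $R_{n+1-r,\,n+1-p}$ of $U^*$. It also respects the cuts, by the two forms of \eqref{Eq:diagonal}. Hence it exchanges $G(U)$ and $G(U^*)$.

By \eqref{Eq:cone}, part (1) and Lemma~\ref{Lem:copy}, we have $\Sigma_{jU^*}\leadsto G(U^*)$ with two-dimensional centers containing $q$. Reflecting gives the required sequence.

By part (1), each ray of $G(U)$ that is not a ray of $\Sigma_{jU}$ lies strictly above the graph of $\phi$, over a letter of $W$. It therefore satisfies $t>0$ and $\sigma_n+x_j-t=\sigma_n-s>0$. As $\Sigma_{jU}$ and $\Sigma_{Uj}$ have the same rays, this proves the last claim.
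\end{proof}

\subsection{The general word}

\begin{proof}[Proof of Proposition~\ref{Prop:apex}]
Write $w=U_0\,j\,U_1$ or $w=U_0\,j\,U_1\,j\,U_2$. Let $\alpha$ and $\beta$ be the sums of the variables of $U_0$ and of $U_0U_1$, counted with multiplicity. We treat three parts of $\Sigma_w$ in turn.

\emph{The part $s\le\alpha$.} This is the subfan $\Sigma_{U_0j}$. Apply the subdivisions of Lemma~\ref{Lem:grid}(2). Their centers contain $(e_j,0)$, which lies in no maximal cone outside this subfan, so the rest of $\Sigma_w$ is unchanged. By Lemma~\ref{Lem:grid}(1), this part becomes a tower with apex $q$ over $\Delta_{\bar w}\cap\{s\le\alpha\}$. Its word $W^-$ consists of rays with $s<\alpha$.

\emph{The part $\alpha\le s\le\beta$.} Its maximal cones correspond to the letters of $U_1$. Each is already the region $t\ge\phi$ over a cone of $\Delta_{\bar w}$.

\emph{The part $s\ge\beta$, when $m_j=2$.} The reflection $t\mapsto\ell-t$ reverses $w$, fixes $q=(e_j,1)$, and acts on the quotient by $s\mapsto\bar\ell-s$. It reduces this part to the first case. We obtain a tower with apex $q$ whose word $W^+$ consists of rays with $s>\beta$, and the other parts are unchanged. When $m_j=1$, let $W^+$ be empty.

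The letters of $W^-$ lie in no cone of $\Delta_{\bar w}$ contained in $\{s\ge\alpha\}$. The letters of $W^+$ lie in no cone contained in $\{s\le\beta\}$. So the three parts together form $T(\Delta_{\bar w},\phi,W^-W^+)$. The assertions on centers and inserted rays follow from Lemma~\ref{Lem:grid}(2).
\end{proof}

\section{From fans to varieties}\label{Sec:varieties}

\subsection{Principalization}

\begin{proof}[Proof of Theorem~\ref{Th:principalization}]
Fix a strong factorization $\Sigma_w\leadsto\Delta$, $\Sigma_{w'}\leadsto\Delta$.

First take $X=\AA^A\times\AA^c$, with $E_i=V(z_i)$ and $Z=V(y_1,\dots,y_c)$. Let $f_1,\dots,f_c$ be the rays corresponding to the $y$'s, and let $P$ be the cone they span. Embed $\ZZ^A\times\ZZ$ in the lattice of $X$ by $(x,t)\mapsto x+t(f_1+\dots+f_c)$.

The $r$-th blowing up subdivides the cone generated by $P$ and $(e_i,\ell_{r-1}(e_i))$, where $i=i_r$. By induction on $r$, the maximal cones of the fan of $X_w$ are:
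\begin{itemize}
\item the joins of a maximal cone of $\Sigma_w$ with a facet of $P$;
\item the join of the face $C\cap\{t=\ell\}$ with $P$.
\end{itemize}
A subdivision centered in $\Sigma_w$ affects only the first factor of each join. So our two sequences lead from $X_w$ and $X_{w'}$ to the same toric variety.

In general, attach to $(e_i,0)$ the strict transform of $E_i$ on $X_w$. For $h\ge1$, attach to $(e_i,h)$ the strict transform of the exceptional divisor created by the $h$-th occurrence of $i$. For each subdivision in $\Sigma_w\leadsto\Delta$, blow up the intersection of the divisors attached to the rays of its center, and attach the exceptional divisor to the new ray. This defines $\widetilde X\to X_w$, and likewise $\widetilde X'\to X_{w'}$. The construction commutes with smooth morphisms to $X$.

By transversality, local equations of the $E_i$ and of $Z$ give, locally on $X$, a smooth morphism to the quotient stack of $\AA^A\times\AA^c$ by its torus. Both constructions are pulled back from the toric case along it. Hence all centers are smooth. Moreover, the birational map $\widetilde X\dashrightarrow\widetilde X'$ is an isomorphism locally over $X$, and therefore an isomorphism.
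\end{proof}

\subsection{Degenerations}
Let $X\to\AA^1$ be a flat morphism from a smooth variety, smooth away from $0$. Suppose its central fiber is reduced and is the union of two smooth divisors meeting transversally. Pull it back along $\AA^A\to\AA^1$, $z\mapsto\prod z_i^{m_i}$, and call the result $\mathcal Y$.

The two divisors define a smooth morphism $X\to[\AA^2/\GG_m]$ over $\AA^1$, where $\GG_m$ acts with weights $(1,-1)$. So there is a smooth morphism $\mathcal Y\to[Y_m/\GG_m]$, and each word $w$ gives a resolution $\mathcal Y_w\to\mathcal Y$. When all $m_i=1$, these are the expanded degenerations of Jun Li \cite{Li}, one for each ordering of the coordinates.

\begin{corollary}
If $w,w'$ are as in Theorem~\ref{Th:nested} or Corollary~\ref{Cor:rounds}, then $\mathcal Y_w\dashrightarrow\mathcal Y_{w'}$ has a strong factorization. In particular this holds for the expanded degenerations attached to any two orderings, with centers of codimension two lying over the double locus of $X$.
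\end{corollary}

\begin{proof}
The toric factorization is $\GG_m$-equivariant, and blowings up with smooth centers are preserved by smooth pullback. The last assertion uses the interior factorization of Theorem~\ref{Th:reduced}.
\end{proof}

\end{document}
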